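\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\irN}{\int_{\R^N}}

\title[The energy inequality for nonlocal diffusion problems]
{A short proof of the energy inequality for nonlocal diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider the operator
  \begin{equation*}
    Lu(x) := \irN J(x-y) \big(u(y) - u(x)\big) \dd y,
  \end{equation*}
  where $J \geq 0$ is bounded below by a positive constant near the
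  origin. Ca\~nizo and Molino proved that for $p \geq 2$ its $L^p$
  dissipation satisfies an inequality of Nash type, which gives the
  decay rate of solutions to $\partial_t u = Lu$. We derive their
  inequality from a comparison between real numbers, the triangle
  inequality and one application of H\"older's inequality. No Fourier
  transform, splitting of $u$, interpolation or optimisation is
  needed. The proof covers all $1 < p < \infty$ at once and gives an
  explicit constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the functional inequality behind the \emph{energy
  method} for the nonlocal diffusion equation
\begin{equation}
  \label{eq:nonlocal}
  \partial_t u(t,x) = \irN J(x-y) \big( u(t,y) - u(t,x) \big) \dd y,
  \qquad u(0,x) = u_0(x),
\end{equation}
posed for $t \geq 0$ and $x \in \R^N$, with a nonnegative kernel $J$
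and a real unknown $u$.

The model for the method is the heat equation. There, the inequality
of Nash \cite{Nash} shows that $\|u\|_p^p$ decreases at a rate no
smaller than a multiple of $\|u\|_1^{-p\gamma} \|u\|_p^{p(1+\gamma)}$,
where $\|\cdot\|_p$ is the norm of $L^p(\R^N)$ and
\begin{equation*}
  \gamma := \frac{2}{N(p-1)}.
\end{equation*}
As the $L^1$ norm does not grow, $\|u\|_p^p$ decays at least like
$t^{-1/\gamma}$. For \eqref{eq:nonlocal} with an even, integrable
kernel, the rate of decrease of $\|u\|_p^p$ is the \emph{$L^p$
  dissipation}
\begin{equation}
  \label{eq:Dp}
  \D_p^J(u) := \frac{p}{2} \irN \irN J(x-y) \big(u(x) - u(y)\big)
  \big(\phi(u(x)) - \phi(u(y)) \big) \dd x \dd y,
\end{equation}
with $\phi(s) := |s|^{p-1} \operatorname{sgn}(s)$. The integrand is
nonnegative, so \eqref{eq:Dp} defines an element of $[0,+\infty]$ for
every measurable $J \geq 0$. When $J$ is integrable, $\D_p^J(u)$ is at
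most a multiple of $\|u\|_p^p$, and the Nash bound must fail for
concentrated functions. Ca\~nizo and Molino \cite{CM} showed that the
smaller of these two quantities is a valid lower bound.

\medskip \noindent
\textbf{Main results.} Our assumption on the kernel is that of
\cite{CM}.

\begin{hypothesis}
  \label{hyp:J}
  The kernel $J \colon \R^N \to [0,+\infty)$ is measurable, and there
  are $r, R > 0$ with $J(z) \geq r$ whenever $|z| < R$.
\end{hypothesis}

We write $\omega_N$ for the volume of the unit ball. For $p \geq 2$
the following statement is the main theorem of that paper
\cite[Theorem 1.1]{CM}.

\begin{theorem}[$L^p$ energy inequality]
  \label{thm:main}
  Let $N \geq 1$ and $1 < p < \infty$, and assume Hypothesis
  \ref{hyp:J}. Every nonzero $u \in L^1(\R^N) \cap L^p(\R^N)$
  satisfies
  \begin{equation}
    \label{eq:main}
    \D_p^J(u) \geq
    C r \min \left\{
      R^{N+2} \|u\|_1^{-p \gamma}\, \|u\|_p^{p(1+\gamma)},\,
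      R^N \|u\|_p^p
    \right\},
  \end{equation}
  where
  $C = C(N,p) := \frac{p-1}{2p}\, \omega_N \min\{1,\, 2^{-p\gamma}
  \omega_N^{2/N}\}$.
\end{theorem}

The idea of the proof is that a jump of size $nh$ consists of $n$
jumps of size $h$, so up to a constant it dissipates at most $n^2$
times as much. On the other hand, once $nR$ exceeds the width of $u$,
the translate of $u$ by $nh$ has little overlap with $u$ on average
over $|h| < R$. The long jumps then dissipate a fixed fraction of
$\|u\|_p^p$. Taking the first such $n$ gives \eqref{eq:main}.

To show the scope of the argument we also recover two further results
of \cite{CM}. Neither is used for Theorem \ref{thm:main}. The first is
the decay estimate \cite[Theorem 1.2]{CM}, now for every $p > 1$.

\begin{theorem}
  \label{thm:decay}
  Let $1 < p < \infty$ and let $J \in L^1(\R^N)$ satisfy Hypothesis
  \ref{hyp:J}. If $u$ solves \eqref{eq:nonlocal} with nonzero
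  $u_0 \in L^1(\R^N) \cap L^p(\R^N)$, then $\|u(t)\|_p$ is
  nonincreasing and
  \begin{equation*}
    \|u(t)\|_p^p \leq
    \big( \|u_0\|_p^{-p\gamma}
    + C \gamma r R^{N+2} \|u_0\|_1^{-p \gamma} (t-t_0)
    \big)^{-\frac{1}{\gamma}}
    \qquad \text{for $t \geq t_0$},
  \end{equation*}
  where $C$ is the constant in Theorem \ref{thm:main} and
  \begin{equation*}
    t_0 := \max\Big\{ 0,\ \frac{1}{C r R^N}
    \log \big( R^{\frac{2}{\gamma}} \|u_0\|_1^{-p} \|u_0\|_p^p \big)
    \Big\}.
  \end{equation*}
\end{theorem}

The second concerns the derivatives $D^k u := -(-\Delta)^{k/2} u$. It
is \cite[Theorem 1.3]{CM} with the powers of $R$ corrected and a
constant allowed to depend on $k$; see Remark \ref{rem:powers}.

\begin{theorem}
  \label{thm:deriv}
  Let $k \geq 0$ and assume Hypothesis \ref{hyp:J}. There is
  $C = C(N,k) > 0$ such that every nonzero
  $u \in L^1(\R^N) \cap H^k(\R^N)$ satisfies
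  \begin{equation*}
    \D_2^J(D^k u) \geq
    C r \min \left\{
      R^{N+2} \|u\|_1^{-\frac{4}{N+2k}}\, \|D^k u\|_2^{2+\frac{4}{N+2k}},\,
      R^N \|D^k u\|_2^2
    \right\}.
  \end{equation*}
\end{theorem}

\medskip \noindent
\textbf{Heat equation scaling.} Replacing $J$ by
$\varepsilon^{-N-2} J(\cdot/\varepsilon)$ leaves $rR^{N+2}$ unchanged
and multiplies $rR^N$ by $\varepsilon^{-2}$. Thus, as observed in
\cite{CM}, for small $\varepsilon$ one has $t_0 = 0$ and a decay
estimate independent of $\varepsilon$.

\medskip \noindent
\textbf{Comparison to results in the literature.} Energy methods for
\eqref{eq:nonlocal} were developed by Ignat and Rossi \cite{IR}.
Br\"andle and de~Pablo \cite{BP} studied Nash inequalities containing
a minimum as in \eqref{eq:main}, and their relation to decay for large
times.

The proof in \cite{CM} adapts Nash's Fourier argument. It starts from
a lower bound on the symbol associated with the unit ball, separates
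low and high frequencies, and optimises the cutoff under a constraint,
which leads to two cases. A rescaling then gives the case $p=2$. This
is applied to $v = |u|^{p/2}$, and $\|u\|_{p/2}$ is interpolated
between $\|u\|_1$ and $\|u\|_p$, which is where $p \geq 2$ is needed.

Closest to our proof is the real-variable method of
\emph{pseudo-Poincar\'e inequalities}; see Coulhon and Saloff-Coste
\cite{CSC}, Diaconis and Saloff-Coste \cite{DSC}, the book \cite{SC},
and \cite[Section 5.1]{MSC} for random walks on metric measure spaces.
Adapted to the present problem, it writes
$v = (v - v_\rho) + v_\rho$, with $v_\rho$ the average of $v$ over
balls of radius $\rho$. The first part is estimated in $L^2$ by
Jensen's inequality and by cutting long translations into short ones,
and the second in terms of $\|v\|_1$. One then optimises over
$\rho \geq R$ and interpolates as before.

We borrow from that method the cutting of a translation into equal
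steps, and the averaging over translations in a large ball. Control of
long jumps by short ones is also a standard tool for convolution
energies \cite[Lemma 3.2]{AABPT}. The scalar inequality
\eqref{eq:scalar} below is classical as well. Its first half is the
pointwise form of the Stroock--Varopoulos inequality
\cite{Stroock,Varopoulos}, used also in \cite{BP,CM}, and \cite{BGPR}
gives references for both halves. Our contribution is a shorter way of
combining these tools:
\begin{enumerate}
\item We prove no intermediate $L^2$ inequality and do not decompose
  the function. The second half of \eqref{eq:scalar} takes us from $v$
  back to $u$, and a single use of H\"older's inequality then produces
  $\|u\|_1$. This replaces the two estimates of the decomposition and
  the interpolation, and it removes the restriction $p \geq 2$.
\item Both terms of the minimum, with their powers of $R$, come from
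  one explicit choice of an integer. There is no optimisation,
  rescaling or division into cases.
\item The ball in Hypothesis \ref{hyp:J} enters only through its
  volume (Remark \ref{rem:sets}).
\end{enumerate}

Section \ref{sec:inequality} contains the complete proof of Theorem
\ref{thm:main}. Theorems \ref{thm:deriv} and \ref{thm:decay} are
proved in Sections \ref{sec:deriv} and \ref{sec:application}.

\section{The energy inequality for nonlocal diffusion operators}
\label{sec:inequality}

We write $\tau_h f := f(\cdot + h)$. Since
$\tau_{nh} f - f = \sum_{j=0}^{n-1} \tau_{jh} (\tau_h f - f)$, the
triangle inequality gives
\begin{equation}
  \label{eq:steps}
  \|\tau_{nh} f - f\|_2 \leq n\, \|\tau_h f - f\|_2
\end{equation}
for $f \in L^2(\R^N)$, $h \in \R^N$ and every integer $n \geq 1$. We
also need that, for $a, b \geq 0$ and $p > 1$,
\begin{equation}
  \label{eq:scalar}
  \frac{p^2}{4(p-1)} (a-b)(a^{p-1} - b^{p-1})
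  \geq (a^{p/2} - b^{p/2})^2
  \geq a^p + b^p - a b^{p-1} - a^{p-1} b.
\end{equation}
The first half is the Cauchy--Schwarz inequality for
$a^{p/2} - b^{p/2} = \frac{p}{2} \int_b^a s^{p/2-1} \dd s$. The second
is the inequality of arithmetic and geometric means for $ab^{p-1}$ and
$a^{p-1}b$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The two differences in \eqref{eq:Dp} have the same sign, and neither
  grows in modulus when $u$ is replaced by $|u|$. So we may take
  $u \geq 0$. Set $v := u^{p/2}$, $q := p/(p-1)$ and
  $B := \{|h| < R\}$.

  By Hypothesis \ref{hyp:J} and the first half of \eqref{eq:scalar},
  then \eqref{eq:steps}, and then the second half of
  \eqref{eq:scalar}, we have for every integer $n \geq 1$
  \begin{align*}
    \frac{q}{2r}\, \D_p^J(u)
    &\geq \int_B \|\tau_h v - v\|_2^2 \dd h
      \geq \frac{1}{n^2} \int_B \|\tau_{nh} v - v\|_2^2 \dd h
    \\
    &\geq \frac{1}{n^2} \Big( 2 |B|\, \|u\|_p^p
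      - \sum_{\pm} \irN u(x) \int_B u(x \pm nh)^{p-1} \dd h \dd x \Big).
  \end{align*}
  (In one of the two cross terms we have translated $x$ by $-nh$.) By
  H\"older's inequality in $h$, each inner integral is at most
  $|B|^{1/p}\, n^{-N/q}\, \|u\|_p^{p-1}$. Therefore
  \begin{equation}
    \label{eq:key}
    \D_p^J(u) \geq \frac{4 r |B|}{q\, n^2}\, \|u\|_p^p
    \left( 1 - \frac{\|u\|_1}{(n^N |B|)^{1/q}\, \|u\|_p} \right).
  \end{equation}

  Define the width $\ell > 0$ of $u$ by
  $(\omega_N \ell^N)^{1/q} = 2 \|u\|_1 / \|u\|_p$, and take
  $n := \lceil \ell / R \rceil$. Then $n^N |B| \geq \omega_N \ell^N$,
  so the bracket in \eqref{eq:key} is at least $1/2$. Since also
  $n \leq 2 \max\{1, \ell/R\}$, we get
  \begin{equation*}
    \D_p^J(u) \geq \frac{r\, \omega_N R^N}{2q}\, \|u\|_p^p\,
    \min \Big\{ \frac{R^2}{\ell^2},\, 1 \Big\}.
  \end{equation*}
  This gives \eqref{eq:main}, because $2q/N = p\gamma$ and hence
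  $\ell^{-2} = 2^{-p\gamma} \omega_N^{2/N} \|u\|_1^{-p\gamma}
  \|u\|_p^{p\gamma}$.
\end{proof}

\begin{remark}
  \label{rem:sets}
  The proof uses only that $J \geq r$ on $B$ and that
  $|B| = \omega_N R^N$. Thus \eqref{eq:main} holds, with the same
  constant, when $J \geq r$ on any measurable set of that volume. In
  particular it applies, for suitable $r$ and $R$, to every measurable
  $J \geq 0$ that is not zero almost everywhere.
\end{remark}

\section{The energy inequality for derivatives}
\label{sec:deriv}

The same argument works for derivatives if the ball is replaced by a
smooth bump, onto which they can be transferred.

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
  Fix a smooth even function $0 \leq \psi \leq 1$ with compact support
  in the open unit ball and $m := \int \psi > 0$. Put
  $\psi_\rho := \rho^{-N} \psi(\cdot/\rho)$ and $w := D^k u$. Since
  $J \geq r\, \psi(\cdot/R)$, inequality \eqref{eq:steps} gives, with
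  $\rho := nR$,
  \begin{equation*}
    \D_2^J(w)
    \geq \frac{r}{n^2} \irN \psi(h/R)\, \|\tau_{nh} w - w\|_2^2 \dd h
    = \frac{2 r R^N}{n^2} \Big( m \|w\|_2^2 - \irN w\, (\psi_\rho * w) \Big).
  \end{equation*}
  As $\psi_\rho * w = (D^k \psi_\rho) * u$, the Cauchy--Schwarz and
  Young inequalities bound the last integral by
  $\rho^{-k-N/2} \|D^k \psi\|_2 \|u\|_1 \|w\|_2$. Define $\ell$ by
  \begin{equation*}
    \ell^{\,k+N/2} = \frac{2\, \|D^k \psi\|_2\, \|u\|_1}{m\, \|w\|_2},
  \end{equation*}
  and again take $n := \lceil \ell/R \rceil$. The integral is then at
  most $\frac{m}{2} \|w\|_2^2$, so
  \begin{equation*}
    \D_2^J(w) \geq \frac{m}{4}\, r R^N \|w\|_2^2\,
    \min \Big\{ \frac{R^2}{\ell^2},\, 1 \Big\}.
  \end{equation*}
  Substituting the value of $\ell$ finishes the proof.
\end{proof}

\begin{remark}
  \label{rem:powers}
  The bound printed in \cite[Theorem 1.3]{CM} has an additional factor
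  $R^k$. For $k > 0$ that factor cannot be kept as $R \to \infty$,
  since the kernel $J = r \mathbf{1}_B$ satisfies
  $\D_2^J(w) \leq 4 r \omega_N R^N \|w\|_2^2$.
\end{remark}

\section{Application to the decay of solutions}
\label{sec:application}

The passage from the inequality to the decay estimate is the usual
one, as in \cite{BP,CM}.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
  The operator $Lu = J * u - \|J\|_1 u$ is bounded on $L^1$ and on
  $L^p$, and $u(t) = e^{tL} u_0$. Hence $X(t) := \|u(t)\|_p^p$ is
  positive and of class $C^1$, with $X' = p \int \phi(u)\, Lu$. Young's
  inequality and the exponential series give
  $\|u(t)\|_1 \leq \|u_0\|_1$.

  Write $J = J_0 + J_1$ with $J_0 := r \mathbf{1}_B$ and $J_1 \geq 0$.
  As $J_0$ is even, its contribution to $X'$ is $-\D_p^{J_0}(u)$. That
  of $J_1$ is nonpositive, because
  $\int \phi(u)\, (J_1 * u) \leq \|J_1\|_1 \|u\|_p^p$. Theorem
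  \ref{thm:main}, applied to $J_0$, yields
  \begin{equation*}
    X' \leq -\min\{ C_1 X^{1+\gamma},\, C_2 X \},
    \qquad
    C_1 := C r R^{N+2} \|u_0\|_1^{-p\gamma},
    \quad
    C_2 := C r R^N.
  \end{equation*}
  In particular $X$ is nonincreasing. Let
  $X_* := (C_2/C_1)^{1/\gamma} = R^{-2/\gamma} \|u_0\|_1^p$. As long as
  $X > X_*$ we have $X' \leq -C_2 X$, and
  $X(0) e^{-C_2 t_0} \leq X_*$ by the choice of $t_0$. So $X \leq X_*$
  on $[t_0,\infty)$, and on that interval
  $(X^{-\gamma})' \geq \gamma C_1$. Integrating from $t_0$ and using
  $X(t_0) \leq X(0)$ gives the result.
\end{proof}

\end{document}
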